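\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\power}{\mathcal P}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\title{A critical cardinal can be the last regular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

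\begin{document}
\begin{abstract}
We show that without the Axiom of Choice the successor of a supercompact cardinal $\kappa$ can have cofinality $\kappa$, and can be measurable. The first result needs only a supercompact cardinal, and the second a measurable cardinal above it. Starting with an extendible cardinal below a supercompact cardinal, we also construct a model of $\ZF$ in which every cardinal above a critical cardinal is singular. This answers three questions of Hayut and Karagila.
\end{abstract}
\maketitle

\section{Introduction}
The Axiom of Choice implies that successor cardinals are regular and not measurable. Both statements can fail without it, and Gitik \cite{Gitik80} showed that all uncountable cardinals can be singular. We are interested in how much of this freedom is left above a cardinal which is large in the sense of elementary embeddings.

Following Hayut and Karagila \cite{HK}, a cardinal $\kappa$ is \emph{critical} if it is the critical point of an elementary embedding from $V_{\kappa+1}$ into a transitive set. Following Woodin \cite[Definition~220]{Woodin}, $\kappa$ is \emph{supercompact} if for every $\rho>\kappa$ there are $\eta>\rho$ and an elementary $j\colon V_\eta\to N$ with critical point $\kappa$, such that $j(\kappa)>\rho$, $N$ is transitive, and $N^{V_\rho}\subseteq N$. Supercompact cardinals are critical, and critical cardinals are regular.

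The main theorem of \cite{HK} turns a supercompact cardinal of a model of $\ZFC$ into a critical cardinal $\kappa$ with $\cf(\kappa^+)<\kappa$. That paper ends by asking whether $\kappa^+$ can have cofinality $\kappa$, whether it can be measurable, and whether a critical cardinal can be the last regular cardinal. It also observes that $\cf(\kappa^+)\geq\kappa$ when $\kappa$ is supercompact, and leaves open whether such a successor must be regular.

Karagila and Yuan \cite{KY} have since answered the questions from \cite{HK} on ultrapowers and on the closure of target models. Duncan, Goldberg, and Karagila \cite{DGK} built a model with a supercompact $\kappa$ in which Choice is restored by collapsing $V_\kappa$, but not by collapsing any smaller $V_\alpha$. They also proved that the successor of a supercompact $\kappa$ is regular if {\L}o\'s's theorem holds for the $\kappa$-complete ultrafilters on ordinals.

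We answer all three questions positively. For the first two, $\kappa$ even remains supercompact (Theorem~\ref{thm:successor}). So both cofinalities which are allowed for the successor of a supercompact cardinal do occur, and the extra hypothesis in the last mentioned result of \cite{DGK} cannot be dropped. The third question is answered by Theorem~\ref{thm:last}.

As in \cite{HK}, we collapse the cardinals between $\kappa$ and some $\lambda$ using restrictions of a supercompact Radin club, and lift embeddings using a repeat point. The model of \cite{HK} contains the restriction of the whole club to every $\beta<\lambda$. If $j$ is discontinuous at $\lambda$, then a single such restriction on the $j$-side recovers the original generic filter, and so collapses $\lambda$. We keep only tails of these restrictions. We also impose a separate symmetry requirement at each regular point of the club, and this is what makes the target models closed.

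To make the remaining cardinals singular we combine a longer Radin club with Prikry sequences. This idea goes back to Gitik \cite{Gitik85}, who realized every pattern of regular successor cardinals in models where no uncountable limit cardinal is regular. Here the additional task is to leave $V_{\kappa+1}$ unchanged.

\subsection{The structure of this paper}
Section~\ref{sec:prelim} reviews the forcing notions and constructs the measure sequences. Section~\ref{sec:windows} contains the homogeneity argument on which both models rest. Successors of supercompact cardinals are treated in Section~\ref{sec:successor}, and the last regular cardinal in Section~\ref{sec:last}.

\section{Technical preliminaries}\label{sec:prelim}
The ground model $V$ satisfies $\ZFC$. We write $q\leq p$ when $q$ is the stronger condition, and $\PP\res p$ for the cone below $p$. For a transitive model $W$, $W_\alpha$ is the set of its elements of rank less than $\alpha$. By a theorem of Laver and Woodin, $V$ is definable from a parameter in its generic extensions, so we allow formulas to refer to it. If $u$ is a finite tuple of subsets of $V$ in a generic extension, then $V[u]$ is the extension by the complete subalgebra generated by a name for $u$. It is contained in every transitive model of $\ZF$ which contains $V$ and $u$.

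\begin{lemma}\label{lem:small}
Let $G\times H$ be generic for $\PP\times\QQ$, and let $\mu\geq|\PP|$ be infinite. If $V[H]$ has no new subsets of $\mu$, then every subset of $\mu$ in $V[G\times H]$ lies in $V[G]$.
\end{lemma}
\begin{proof}
Such a set has a $\PP$-name in $V[H]$ which is coded by a subset of $\mu\times\PP$.
\end{proof}

\subsection{Supercompact Radin forcing}
We use Krueger's version of the forcing \cite{Krueger}, which is also described in \cite[\S2.2]{HK}.

A \emph{coherent sequence} $\cU$ on a set $D$ of inaccessible cardinals assigns to each $\alpha\in D$ a strong limit cardinal $\lambda_\alpha>\alpha$ of cofinality at least $\alpha$, and a possibly empty sequence $\cU(\alpha)=\tup{U(\alpha,\iota)\mid\iota<o(\alpha)}$ of normal fine measures on $\power_\alpha(\lambda_\alpha)$. There are two requirements.
\begin{itemize}
\item If $\alpha<\alpha'$ are in $D$, then $\lambda_\alpha<\alpha'$.
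\item If $j_U$ is the ultrapower embedding by $U=U(\alpha,\iota)$, then $\alpha\in j_U(D)$, and $j_U(\cU\res\alpha)$ assigns to $\alpha$ the cardinal $\lambda_\alpha$ and the sequence $\cU(\alpha)\res\iota$.
\end{itemize}
Note that $\lambda_\alpha^{<\alpha}=\lambda_\alpha$. Let $\cF_\alpha=\bigcap_{\iota<o(\alpha)}U(\alpha,\iota)$. This filter contains the set
\[X_\alpha=\{x\in\power_\alpha(\lambda_\alpha)\mid x\cap\alpha\in D\text{ and }\otp(x)=\lambda_{x\cap\alpha}\}.\]
For $x\in X_\alpha$ let $\kappa_x=x\cap\alpha$, and let $e_x\colon\lambda_{\kappa_x}\to x$ be the increasing enumeration.

For $\kappa\in D$, a condition in $\RR_\kappa$ is a sequence
\[p=\tup{(\alpha_0,A_0),x_1,(\alpha_1,A_1),\dots,x_n,(\alpha_n,A_n)}\]
such that:
\begin{itemize}
\item $\alpha_0<\dots<\alpha_n=\kappa$ are in $D$; these are the \emph{ordinals of $p$};
\item $A_k\subseteq X_{\alpha_k}$, with $A_k\in\cF_{\alpha_k}$ if $o(\alpha_k)>0$ and $A_k=\varnothing$ otherwise;
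\item for $k>0$, $x_k\in X_{\alpha_k}$ and $\kappa_{x_k}=\alpha_{k-1}$, and every $y\in A_k$ satisfies $x_k\subseteq y$ and $\kappa_y>\alpha_{k-1}$.
\end{itemize}
The \emph{stem} of $p$ consists of its ordinals and the sets $x_k$. Composing the maps $e_{x_k}$, we obtain a set $x^p_{\xi,\alpha}\in X_\alpha$ for any two ordinals $\xi<\alpha$ of $p$. (The usual presentation lists the sets $x^p_{\alpha_k,\kappa}$ instead of the $x_k$.) We put $q\leq p$ if:
\begin{itemize}
\item every $\alpha_k$ is an ordinal of $q$, $q$ attaches a subset of $A_k$ to it, and $x^q_{\alpha_{k-1},\alpha_k}=x_k$ for $k>0$;
\item if $\xi$ is any other ordinal of $q$, $\alpha_k$ is least above $\xi$, and $x=x^q_{\xi,\alpha_k}$, then $x\in A_k$, and $e_x``y\in A_k$ for every $y$ in the set which $q$ attaches to $\xi$.
\end{itemize}

We use the following standard facts \cite[\S\S3--5]{Krueger}.
\begin{enumerate}
\item[(R1)] The cone $\RR_\kappa\res p$ is canonically isomorphic to $\prod_{k\leq n}\RR_{\alpha_k}\res\tup{(\alpha_k,A_k)}$. We call the factors \emph{blocks}. Conditions with the same stem are compatible, so $\RR_\kappa$ is the union of $\lambda_\kappa$ centered sets. Its size is at most $2^{\lambda_\kappa}$.
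\item[(R2)] If $\mu<\alpha_0$ and $\mu<\kappa_y$ for all $y\in A_0$, then $\RR_\kappa\res p$ adds no subsets of $\mu$. This follows from the Prikry property and the closure of the direct extension order.
\item[(R3)] Let $G$ be generic. The set $C$ of the ordinals of conditions in $G$ is closed, with maximum $\kappa$. The filter $G$ determines sets $x_{\xi,\alpha}\in V$ for $\xi<\alpha$ in $C$, and it can be recovered from them. A point $\alpha\in C$ is a limit point of $C$ if and only if $o(\alpha)>0$. In that case $\tup{x_{\xi,\alpha}\mid\xi\in C\cap\alpha}$ is increasing with union $\lambda_\alpha$.
\end{enumerate}
By (R1), for $\gamma\in C$ the filter $G$ splits into a generic $G\res\gamma$ for $\RR_\gamma$ and a mutually generic upper part $G^{>\gamma}$. By (R2) and Lemma~\ref{lem:small}, every subset of $\lambda_\gamma$ in $V[G]$ lies in $V[G\res\gamma]$.

The ordinals of a condition in $G$ form a finite subset of $C$ which contains $\kappa$ and is closed under taking immediate predecessors in $C$. Conversely, we have the following.

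\begin{lemma}\label{lem:exact}
Let $p\in G$, and let $a\subseteq C$ be a finite set which contains the ordinals of $p$ and is closed under immediate predecessors. Then $a$ is the set of ordinals of some $q\leq p$ in $G$.
\end{lemma}
\begin{proof}
Take $r\leq p$ in $G$ whose ordinals include $a$. Delete the other ordinals, and attach to each $\xi\in a$ with $o(\xi)>0$ the largest set permitted by the requirement $q\leq p$. It contains the set which $r$ attaches to $\xi$, so the result $q$ is a condition. Nothing was deleted directly below a point $\xi\in a$ with $o(\xi)=0$. Hence $r\leq q\leq p$.
\end{proof}

\subsection{Coherent sequences and embeddings}
Suppose that $\kappa=\max D$ and $\lambda=\lambda_\kappa$. We say that an elementary $i\colon V\to M$ with critical point $\kappa$ \emph{fits} $\cU$ if:
\begin{itemize}
\item $M$ is closed under $2^\lambda$-sequences;
\item $\kappa\in i(D)$, and $i(\cU\res\kappa)$ assigns $\lambda$ and $\cU(\kappa)$ to $\kappa$;
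\item $o(\kappa)>0$, and $i``\lambda\in i(A)$ for all $A\in\cF_\kappa$.
\end{itemize}
This is a form of the familiar repeat point condition.

\begin{lemma}\label{lem:sequence}
Let $\kappa$ be inaccessible, and let $D\subseteq\kappa$ and cardinals $\lambda_\alpha<\kappa$ be given as in the definition of a coherent sequence. Then they belong to a coherent sequence $\cU$ on $D$ with the following property. Suppose that $i\colon V\to M$ has critical point $\kappa\in i(D)$, that $i(\cU)$ assigns the cardinal $\lambda$ to $\kappa$, and that $M$ is closed under $2^\lambda$-sequences. Then adding $\lambda_\kappa=\lambda$ and $\cU(\kappa)=i(\cU)(\kappa)$ yields a coherent sequence which $i$ fits.
\end{lemma}
\begin{proof}
Define the measures by recursion. Given $\cU\res\alpha$ and $\cU(\alpha)\res\iota$, call $U$ a \emph{candidate} if setting $U(\alpha,\iota)=U$ preserves coherence. Append a candidate as long as there is one which does not contain $\bigcap_{\iota'<\iota}U(\alpha,\iota')$, where the empty intersection is the improper filter. These intersections strictly decrease, so $o(\alpha)<(2^{\lambda_\alpha})^+$.

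Let $i$ be as in the statement. By its closure, $M$ computes candidates at $\kappa$ correctly, so the extended sequence is coherent. Let $U=\{A\subseteq\power_\kappa(\lambda)\mid i``\lambda\in i(A)\}$, and let $h\colon M_U\to M$ be the factor map from the ultrapower by $U$. Both models contain $\power(\lambda)$, and $h$ fixes every ordinal up to and including $\lambda$. So $h$ fixes every subset of $\lambda$, hence every subset of $\power(\lambda)$ in $M_U$, and hence every set which has hereditary size at most $2^\lambda$ in $M_U$.

It follows that $j_U(\cU)$ and $i(\cU)$ make the same assignment to $\kappa$. Thus $U$ is a candidate for extending $\cU(\kappa)$. Since the recursion in $M$ has stopped, $U\supseteq\cF_\kappa$. In particular $o(\kappa)>0$.
\end{proof}

Let $i$ fit $\cU$, let $\RR=\RR_\kappa$, and let $\kappa\leq\mu<i(\kappa)$. Then $\RR$ is also the forcing at $\kappa$ computed in $M$ from $i(\cU)$. By closure and completeness, the set
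\[B=\Bigl\{x\in\bigcap i``\cF_\kappa\Bigm| i``\lambda\subseteq x\text{ and }\kappa_x>\mu\Bigr\}\]
belongs to $i(\cF_\kappa)$. Let $\QQ_\mu=i(\RR)\res\tup{(i(\kappa),B)}$.

\begin{lemma}\label{lem:master}
For every $p\in\RR$ we have $p\cat\tup{i``\lambda,(i(\kappa),B)}\leq i(p)$. Hence an $M$-generic $G\times H\subseteq\RR\times\QQ_\mu$ induces an $M$-generic $G\cat H\subseteq i(\RR)$ which contains $i``G$. In particular, $\kappa$ is regular in every extension by $\RR$.
\end{lemma}
\begin{proof}
The condition $i(p)$ is obtained from $p$ by replacing $x_n$ with $i``x_n$ and $(\kappa,A_n)$ with $(i(\kappa),i(A_n))$. Now $i``\lambda\in i(A_n)$, $i``y=i(y)\in i(A_n)$ for $y\in A_n$, and $B\subseteq i(A_n)$. This proves the inequality. So in a further extension $i$ lifts to $V[G]$, with critical point $\kappa$, and therefore $\kappa$ is regular in $V[G]$.
\end{proof}

\subsection{Supercompact Prikry forcing}
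Given a normal fine measure on $\power_\rho(\Theta)$, a condition in the associated Prikry forcing is a finite increasing stem $\tup{y_0,\dots,y_{n-1}}$ together with a measure one set of possible further entries. This forcing adds no bounded subsets of $\rho$. It adds an increasing sequence $K=\tup{y_n\mid n<\omega}$ of ground model sets of size less than $\rho$, whose union is $\Theta$ \cite[\S1.4]{Gitik10}. We write $K\res\nu=\tup{y_n\cap\nu\mid n<\omega}$. If $\nu\in[\rho,\Theta]$ is regular in $V$, then $K\res\nu$ witnesses that its cofinality is $\omega$.

\section{Windows into the generic filter}\label{sec:windows}
In this section $\PP=\RR_\kappa\times\KK$, where $\KK$ is a finite support product of supercompact Prikry forcings $\KK_\alpha$. Either factor may be absent. Fix a generic $G\times K$. Homogeneity arguments of the kind used here appear in \cite{CFG} and \cite[\S5]{HK}.

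The \emph{shape} of a condition consists of its set of ordinals, the support of its $\KK$-part, and the lengths of its Prikry stems. Two conditions of the same shape have direct extensions with the same measure one sets. By (R1), there is an isomorphism between the cones below these extensions which replaces the stems and changes nothing else. We call such an isomorphism a \emph{swap}.

\begin{definition}
Two $V$-generic filters $(G,K)$ and $(G',K')$ are \emph{equivalent} if:
\begin{itemize}
\item they have the same club $C$;
\item for every limit point $\alpha$ of $C$, they give the same $x_{\xi,\alpha}$ for all sufficiently large $\xi\in C\cap\alpha$;
\item their Prikry sequences differ in only finitely many entries altogether.
\end{itemize}
We write $[G,K]$ for the set of filters in $V[G,K]$ which are equivalent to $(G,K)$.
\end{definition}

\begin{lemma}\label{lem:swap}
Two generic filters are equivalent if and only if one is the image of the other under a swap. In particular, equivalent filters generate the same extension.
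\end{lemma}
\begin{proof}
A swap clearly produces an equivalent filter. For the converse, descend from $\kappa$. From a limit point $\alpha$, pass to some $\gamma\in C\cap\alpha$ above which the two filters agree on $x_{\xi,\alpha}$. From a successor point, pass to its predecessor. We reach $\min C$ after finitely many steps. The filters agree within each of the resulting blocks, and this remains so when further points are added.

By Lemma~\ref{lem:exact}, we may choose conditions of the same shape, one in each filter, whose ordinals include these points and whose Prikry stems include all the differing entries. The filters induce the same generic on each block, so we may intersect the measure one sets without leaving the filters. The resulting swap is as required.
\end{proof}

\begin{definition}
A \emph{window} is a triple $(\gamma,\alpha,\beta)$ with $\gamma<\alpha\in C$ and $\beta\leq\lambda_\alpha$. We call $\alpha$ its \emph{top}. Its \emph{value} is
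\[\tup{x_{\xi,\alpha}\cap\beta\mid\xi\in C\cap(\gamma,\alpha)}.\]
The window is \emph{proper} if $\beta<\lambda_\alpha$ and $\beta\in x_{\xi,\alpha}$ for all $\xi\in C\cap(\gamma,\alpha)$.

A \emph{support} $s$ is a finite set of windows together with a function $\nu\in V$ which assigns an ordinal to each coordinate of $\KK$. Its value $s(G,K)$ consists of $C$, the values of the windows, and $\tup{K_\alpha\res\nu(\alpha)}_\alpha$.
\end{definition}

The windows $(0,\gamma,\lambda_\gamma)$ and $(\gamma,\kappa,\lambda_\kappa)$ determine $G\res\gamma$ and $G^{>\gamma}$ respectively. If $\zeta\in C\cap(\gamma,\alpha)$, $x=x_{\zeta,\alpha}$, and $\beta'=\otp(x\cap\beta)$, then
\begin{equation}\label{eq:cut}
x_{\xi,\alpha}\cap\beta=e_x``(x_{\xi,\zeta}\cap\beta')\qquad\text{for }\xi\in C\cap\zeta.
\end{equation}
So we can \emph{cut} the window $(\gamma,\alpha,\beta)$ at $\zeta$ into $(\gamma,\zeta,\beta')$ and $(\zeta,\alpha,\beta)$. Given the parameter $x\in V$, the two pieces carry the same information as the original window. The pieces of a proper window are proper.

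A statement is \emph{about $s$} if its parameters are $[G,K]$, $s(G,K)$, and elements of $V$. A set is \emph{supported by $s$} if it is definable in $V[G,K]$ from these parameters. Equivalently, it has a name in $V$ which is interpreted in the same way by all the members of $[G,K]$ that give $s$ the same value as $(G,K)$. So this is a first-order notion.

Suppose that the tops of the windows in $s$ are ordinals of the condition $p$. The \emph{trace} of $p$ consists of:
\begin{itemize}
\item its shape;
\item the sets $x^p_{\xi,\alpha}\cap\beta$, for each window $(\gamma,\alpha,\beta)$ of $s$ and each ordinal $\xi\in(\gamma,\alpha)$ of $p$;
\item the sets $y\cap\nu(\alpha)$, for each entry $y$ of its $\alpha$th Prikry stem.
\end{itemize}
The shapes of the conditions in $G\times K$ form a directed set. By Lemma~\ref{lem:exact}, a condition in $G\times K$ can be extended within the filter to any larger one of these shapes. Conditions in the filter of the same shape $a$ have the same trace $\mathrm{tr}_a$, and $a\mapsto\mathrm{tr}_a$ is computed from $s(G,K)$.

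\begin{lemma}\label{lem:trace}
Conditions with the same trace do not force contradictory statements about $s$. Consequently, a statement about $s$ is true if and only if for all sufficiently large $a$, $\mathrm{tr}_a$ is the trace of a condition which forces it.
\end{lemma}
\begin{proof}
Take a swap between direct extensions of the two conditions. It preserves the generic extension and the class $[G,K]$. By \eqref{eq:cut}, the value of $s$ is determined by the trace, the generics of the blocks, and the entries of the Prikry sequences beyond the stems. So the swap preserves this value as well, which proves the first assertion. For the second, take a condition in the filter which decides the statement, and extend it to each larger shape.
\end{proof}

\begin{corollary}\label{cor:trace}
Every subset of $V$ which is supported by $s$ lies in $V[s(G,K)]$. If $\mu$ is infinite and there are at most $\mu$ traces, then $V[s(G,K)]$ is an extension of $V$ by a forcing of size at most $2^\mu$.
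\end{corollary}
\begin{proof}
The first assertion is immediate. For the second, work below a condition whose trace is defined. Every element of the complete subalgebra generated by the name for $s(G,K)$ is the Boolean value of a statement about $s$. If $b\nleq c$ are two such elements, take $p\leq b\wedge\neg c$. No condition below $c$ has the same trace as $p$. Thus each element is determined by the set of traces of the conditions below it.
\end{proof}

Finally, being supported does not depend on the ground model.

\begin{lemma}\label{lem:transfer}
Let $V^0\subseteq V^1$ be transitive models of a large enough fragment of $\ZFC$. Let $\RR\in V^0$ be a Radin forcing there, and let $G\subseteq\RR$ be $V^1$-generic. Then $X\in V^0[G]$ is supported by $s$ over $V^0$ if and only if it is supported by $s$ over $V^1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:swap}, the class $[G]$ is the same over both models. So a name which works over $V^0$ also works over $V^1$. Conversely, suppose that $\tau\in V^1$ works. Take any name $\tau_0\in V^0$ for $X$, and $p\in G$ which forces $\tau=\tau_0$ over $V^1$. Then $X=\tau_0^{G'}$ for every $G'\in[G]$ with $p\in G'$ and $s(G')=s(G)$. This defines $X$ in $V^0[G]$ from the permitted parameters.
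\end{proof}

\section{Successors of supercompact cardinals}\label{sec:successor}
\begin{theorem}\label{thm:successor}
Let $\kappa$ be supercompact, and let $\lambda>\kappa$ be a strong limit cardinal with $\cf(\lambda)\geq\kappa$. Then there are a generic extension $V[G]$ and a transitive model $W$ of $\ZF$, with $V\subseteq W\subseteq V[G]$, in which $\kappa$ is supercompact and $\kappa^+=\lambda$. Moreover:
\begin{enumerate}
\item if $\lambda$ is singular in $V$, then $W\models\cf(\kappa^+)=\kappa$;
\item if $\lambda$ is regular, or measurable, in $V$, then so is $\kappa^+$ in $W$.
\end{enumerate}
\end{theorem}

\subsection{The model}
Let $\ell\colon\kappa\to V_\kappa$ be a Laver function \cite{Laver}. Let $D$ be the set of inaccessible $\alpha<\kappa$ such that $\ell``\alpha\subseteq V_\alpha$ and $\lambda_\alpha=\ell(\alpha)$ is a strong limit cardinal above $\alpha$ of cofinality at least $\alpha$. Apply Lemma~\ref{lem:sequence}. For arbitrarily large $\eta$ there is an $\eta$-supercompact embedding $i$ with $i(\ell)(\kappa)=\lambda$, and there is only a set of possible values for $i(\cU)(\kappa)$. So we can fix a coherent sequence on $D\cup\{\kappa\}$, with $\lambda_\kappa=\lambda$, which is fitted by $\eta$-supercompact embeddings for arbitrarily large $\eta$.

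Let $G$ be generic for $\RR=\RR_\kappa$. There is no Prikry factor in this section. By Lemma~\ref{lem:master}, $\kappa$ is regular in $V[G]$. Its bounded subsets lie in the models $V[G\res\xi]$, so it is inaccessible there, and
\begin{equation}\label{eq:rank}
\parbox{0.85\textwidth}{every set of rank less than $\kappa$ in $V[G]$ has the form $\tau^{G\res\xi}$, with $\tau\in V_\kappa$, for all large enough $\xi\in C\cap\kappa$.}
\end{equation}

Call $\alpha\in C$ \emph{good} if it is a limit point of $C$ and is regular in $V[G]$. Thus $\kappa$ is good. For a good $\alpha$, $\beta<\lambda_\alpha$, and $\gamma\in C\cap\alpha$, let
\[s(\alpha,\beta,\gamma)=\{(0,\gamma,\lambda_\gamma),\ (\gamma,\alpha,\beta),\ (\alpha,\kappa,\lambda)\},\]
where the last window is omitted if $\alpha=\kappa$.

\begin{definition}
A set in $V[G]$ is \emph{$\alpha$-symmetric} if it is supported by $s(\alpha,\beta,\gamma)$ for some $\beta$ and $\gamma$. It is \emph{symmetric} if it is $\alpha$-symmetric for every good $\alpha$. Let $W$ be the class of hereditarily symmetric sets.
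\end{definition}

\begin{lemma}\label{lem:model}
$W$ is a model of $\ZF$ which contains $V$ and depends only on $[G]$. Every set of ordinals in $W$ lies in an extension of $V$ by a forcing of size less than $\lambda$, and $W\models\kappa^+=\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:cut}, increasing $\beta$ and $\gamma$ only enlarges the class of sets supported by $s(\alpha,\beta,\gamma)$. So any set which is definable from $[G]$ and finitely many symmetric sets is symmetric.

Suppose that $G'\in[G]$. By Lemma~\ref{lem:swap}, $G'\res\gamma$ and $G'^{>\alpha}$ are computed from $G\res\gamma$ and $G^{>\alpha}$ using parameters in $V$. For large $\gamma$ the window $(\gamma,\alpha,\beta)$ has the same value for both filters. Hence $G$ and $G'$ give the same symmetric sets, and $W$ is definable from $[G]$ and a parameter in $V$. Therefore $W$ contains each of its rank initial segments and is closed under the G\"odel operations, so it satisfies $\ZF$.

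A set of ordinals in $W$ is supported by some $s(\kappa,\beta,\gamma)$. This support has at most $2^{\kappa+|\beta|}$ traces, and $\lambda$ is a strong limit, so Corollary~\ref{cor:trace} applies. In particular $\lambda$ is a cardinal in $W$.

Given $\beta<\lambda$, choose $\gamma\in C\cap\kappa$ with $\beta\in x_{\gamma,\kappa}$, and let $t$ be the value of the proper window $(\gamma,\kappa,\beta)$. Clearly $t$ is $\alpha$-symmetric when $\alpha=\kappa$ or $\alpha\leq\gamma$. For a good $\alpha\in(\gamma,\kappa)$, cutting at $\alpha$ shows that $t$ is supported by $s(\alpha,\beta',\gamma)$ for some $\beta'<\lambda_\alpha$. So $t\in W$. It presents $\beta$ as the union of $\kappa$ sets of ordinals, each of order type less than $\kappa$. Hence $|\beta|\leq\kappa$ in $W$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $\alpha$ is good and $\theta<\alpha$, then every $\theta$-sequence of $\alpha$-symmetric sets in $V[G]$ is $\alpha$-symmetric.
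\end{lemma}
\begin{proof}
As $\alpha$ is regular in $V[G]$, any $\theta$ ordinals below $\lambda_\alpha$ lie in a single $x_{\gamma,\alpha}$. Since $\cf^V(\lambda_\alpha)\geq\alpha$, they are bounded in $\lambda_\alpha$. So one support $s=s(\alpha,\beta,\gamma)$ works for all the terms of the sequence. Choose names $\tau_\iota\in V$, for $\iota<\theta$, which witness this. The sequence is definable from $[G]$, $s(G)$, and $\tup{\tau_\iota\mid\iota<\theta}$. So it suffices to show that the sequence of names is $\alpha$-symmetric.

Over $V[G^{>\alpha}]$ the forcing $\RR_\alpha$ is $\lambda_\alpha^+$-c.c. Hence there is a function $h\in V[G^{>\alpha}]$ on $\lambda_\alpha$ such that each $\tau_\iota$ is $h(\zeta_\iota)$ for some $\zeta_\iota<\lambda_\alpha$. Take $\gamma'\in C\cap(\theta,\alpha)$ such that $x=x_{\gamma',\alpha}$ contains all the $\zeta_\iota$. Then $\tup{e_x^{-1}(\zeta_\iota)\mid\iota<\theta}$ is coded by a subset of $\lambda_{\gamma'}$, so it lies in $V[G\res\gamma']$. The sequence of names is therefore definable from $G\res\gamma'$, $G^{>\alpha}$, and elements of $V$.
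\end{proof}

\subsection{Lifting the embeddings}
We need a generic for the upper part of $i(\RR)$ which lies in $V$. In \cite{HK} this comes from Woodin's iterated ultrapower construction. As we only need embeddings between sets, a L\"owenheim--Skolem argument is enough.

Fix $\eta$ such that $|V_\eta|=\eta$, $\cf(\eta)>2^\lambda$, and $V_\eta$ satisfies a finite fragment of $\ZFC$ which suffices for the arguments above and below. There are arbitrarily large such $\eta$.

\begin{lemma}\label{lem:hull}
In $V$ there are an elementary $j\colon V_\eta\to\bar M$, with $\bar M$ transitive, and an $\bar M$-generic filter $H$ for a cone of $j(\RR)$, such that:
\begin{enumerate}
\item $j$ has critical point $\kappa$, $V_\eta\subseteq\bar M$, and the club of $H$ lies above $\eta$;
\item $\bar M[H]$ is closed under $\eta$-sequences in $V$;
\item joining $G$ to $H$ by $x_{\kappa,j(\kappa)}=j``\lambda$ gives an $\bar M$-generic filter $G\cat H\subseteq j(\RR)$ which contains $j``G$.
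\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\colon V\to M$ be an $\eta$-supercompact embedding which fits $\cU$. Let $\mu=(2^\eta)^M$, and let $H_0$ be $M$-generic for $\QQ_\mu$, in some extension of $V$. By (R2), $M[H_0]$ has no new subsets of $\mu$. The cofinality of $i(\eta)$ in $M$ exceeds both $\eta$ and $|\QQ_\mu|$, so $M_{i(\eta)}[H_0]$ is closed under $\eta$-sequences in $M[H_0]$. Working in $M[H_0]$, choose
\[Y\prec\tup{M_{i(\eta)}[H_0],\in,M_{i(\eta)},H_0}\]
of size $\mu$, closed under $\eta$-sequences, and containing $i``V_\eta\cup V_\eta\cup\{\QQ_\mu\}$.

Let $\pi$ be the transitive collapse of $Y$. Let $\tup{\bar M[H],\in,\bar M,H}$ be the collapsed structure, and let $j=\pi\circ i\res V_\eta$. These objects are coded by subsets of $\mu$, so they belong to $M$, and hence to $V$. The map $\pi$ fixes $V_\eta$ pointwise, and (1) follows. Clause (2) follows from the closure of $Y$ in $M[H_0]$ and that of $M$ in $V$. For (3), note that $G$ is $\bar M[H]$-generic, and apply $\pi$ to the inequality in Lemma~\ref{lem:master}.
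\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:successor}]
Take $j$, $\bar M$, and $H$ as in Lemma~\ref{lem:hull}, and let $G^*=G\cat H$. In $V[G]$ we can lift $j$ to an embedding from $V_\eta[G]$ to $\bar M[G^*]$, by $j(\tau^G)=j(\tau)^{G^*}$. Since $|\RR|\leq\eta$, the model $\bar M[G^*]=\bar M[H][G]$ is closed under $\eta$-sequences in $V[G]$. The good points of $G^*$ are the good points of $G$ together with some points above $\eta$.

Let $N$ be the result of applying the definition of $W$ in $\bar M[G^*]$. By Lemma~\ref{lem:transfer}, that definition gives $W_\eta$ in $V_\eta[G]$. So $j\res W_\eta\colon W_\eta\to N$ is elementary, and $j(\kappa)>\eta$. We claim that
\begin{equation}\label{eq:agree}
\parbox{0.85\textwidth}{for a good $\alpha\leq\kappa$, a set in $\bar M[G^*]$ is $\alpha$-symmetric in $\bar M[G^*]$ if and only if it is $\alpha$-symmetric in $V[G]$.}
\end{equation}
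Indeed, given the parameter $j``\lambda$, the value of $s(\alpha,\beta,\gamma)$ for $G^*$ carries the same information as its value for $G$ together with $H$. Given $H$, the classes $[G^*]$ and $[G]$ are definable from each other. So being $\alpha$-symmetric in $\bar M[G^*]$ means being $\alpha$-symmetric with respect to $G$ over the ground model $\bar M[H]$. Now apply Lemma~\ref{lem:transfer} to $\bar M[H]\subseteq V$.

\emph{The embedding belongs to $W$.} By \eqref{eq:agree}, $N\subseteq W$. Let $G'\in[G]$. We check that $j(G')=G'\cat H$. For $\xi<\alpha<\kappa$ the sets $x_{\xi,\alpha}$ of $G'$ are fixed by $j$, and each of its sets $x_{\xi,\kappa}$ is sent to its pointwise image. Moreover, $G'$ and $G$ agree on $x_{\xi,\kappa}$ for all $\xi$ above some $\gamma<\kappa$. So $j(G')$ and $G^*$ agree on $x_{\xi,j(\kappa)}$ for all $\xi\geq\kappa$, as required.

It follows that $j(\tau^{G'})=j(\tau)^{G'\cat H}$ for every $G'\in[G]$, and that $G'\cat H$ defines the same model $N$. Thus $N$ and $j\res W_\eta$ are definable from $[G]$ and elements of $V$, and they belong to $W$.

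\emph{The target model is closed.} Every element of $V_\eta[G]$ is definable from $G=G^*\res\kappa$ and an element of $\bar M$. So it is $\alpha$-symmetric in $\bar M[G^*]$ for all good $\alpha>\kappa$. Together with \eqref{eq:agree}, this gives $W_\eta\subseteq N$.

Now let $\rho<\eta$, and let $f\colon W_\rho\to N$ be in $W$. Then $f\subseteq N$, and $f$ has an enumeration of length $\eta$ in $\bar M[G^*]$. For a good $\alpha>\kappa$ we have $\eta<\alpha$, so $f$ is $\alpha$-symmetric in $\bar M[G^*]$ by Lemma~\ref{lem:closed} applied there. For a good $\alpha\leq\kappa$ the same holds by \eqref{eq:agree}. Hence $f\in N$. As $\eta$ was arbitrarily large, $\kappa$ is supercompact in $W$.

By Lemma~\ref{lem:model}, $\kappa^+=\lambda$ in $W$. If $\lambda$ is singular in $V$, then its cofinality in $W$ is at most $\kappa$. It is at least $\kappa$, because shorter sequences in $\lambda$ are bounded even in $V[G]$. Finally, every sequence of subsets of $\lambda$ in $W$ lies in an extension of $V$ by a forcing of size less than $\lambda$. So if $\lambda$ is regular it remains regular, and by the L\'evy--Solovay theorem a measure on $\lambda$ generates a measure in $W$.
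\end{proof}

Woodin's Axiom of Choice Conjecture says that if $\kappa$ is extendible, then collapsing $V_\kappa$ to be countable forces Choice \cite[Definition~29]{WDR}. Its analogue for supercompact cardinals is false.

\begin{corollary}
If $\lambda$ is singular in $V$, then collapsing $W_\kappa$ to be countable over $W$ makes $\omega_1$ singular.
\end{corollary}
\begin{proof}
Let $f\colon W_\kappa\to\lambda$ be in $W$, supported by $s(\kappa,\beta,\gamma)$. For $\xi\in C\cap(\gamma,\kappa)$ and $\tau\in V_\kappa$, the statement $f(\tau^{G\res\xi})=\zeta$ is about $s(\kappa,\beta,\xi)$. By Lemma~\ref{lem:trace}, conditions with a given trace can force it for at most one $\zeta$. So by \eqref{eq:rank}, the range of $f$ is covered by a ground model set of size at most $2^{\kappa+|\beta|}<\lambda$. Thus $W_\kappa$ does not map onto $\lambda$ in $W$. The collapse therefore makes $\lambda$ into $\omega_1$, while its cofinality $\kappa$ becomes countable.
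\end{proof}

\begin{remark}
If $\ZFC$ proves the HOD Conjecture, then the conclusion of Theorem~\ref{thm:successor} cannot be strengthened to extendibility. Under that assumption, if $\kappa$ is extendible in $\ZF$, then there is an inner model of $\ZFC$ over which every set of ordinals is generic for a forcing of size less than $\kappa$ \cite[Theorem~28]{WDR}. This inner model computes $\kappa^+$ correctly, so $\kappa^+$ is regular and not measurable.
\end{remark}

\section{The last regular cardinal}\label{sec:last}
\begin{theorem}\label{thm:last}
Suppose that there is an extendible cardinal with a supercompact cardinal above it. Then in a generic extension there is a transitive model of $\ZF$ with a critical cardinal above which every cardinal is singular.
\end{theorem}

\subsection{The model}
Let $\Theta$ be extendible, and let $\Lambda$ be the least supercompact cardinal above it. Recall that $\Theta$ is a limit of supercompact cardinals, and that a cardinal below $\Theta$ is supercompact if and only if it is supercompact in $V_\Theta$. Fix supercompact cardinals $\kappa<\lambda<\Theta$.

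Carry out the construction of Section~\ref{sec:successor} for $\kappa$ and $\lambda$ inside $V_\Theta$. Let $G^0\subseteq\RR_\kappa$ be $V$-generic, and let $W^0$ be the class of hereditarily symmetric sets of $V[G^0]$. By Lemma~\ref{lem:transfer}, $W^0_\Theta$ is the model computed over $V_\Theta$. So $W^0_\Theta$ contains an elementary embedding $j^0$ from $W^0_{\kappa+1}$ into a transitive set, with critical point $\kappa$.

Next we extend the coherent sequence up to $\Theta$. Let $D^1$ be the set of inaccessible limits of supercompact cardinals in $(\lambda,\Theta)$. For $\alpha\in D^1$, let $\lambda_\alpha$ be the least supercompact cardinal above $\alpha$. Take an elementary $e\colon V_\eta\to V_{\eta'}$ with critical point $\Theta$ and $e(\Theta)>\eta>2^\Lambda+\omega$. Then $\Lambda$ is supercompact in $V_{e(\Theta)}$. No cardinal in $(\Theta,\Lambda)$ is supercompact there, as it would be supercompact up to $\Lambda$, and hence supercompact. Thus $\Theta\in e(D^1)$, and $e(\tup{\lambda_\alpha\mid\alpha\in D^1})$ takes the value $\Lambda$ at $\Theta$. The same is true of the ultrapower embedding $i$ by the normal measure on $\power_\Theta(2^\Lambda)$ derived from $e$.

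So Lemma~\ref{lem:sequence} gives a coherent sequence on $D^1\cup\{\Theta\}$ which $i$ fits. Its union with the sequence used for $\RR_\kappa$ is again coherent and fitted by $i$. From now on $D$ denotes the domain of this union.

For $\alpha\in D\cap[\kappa,\Theta)$ the cardinal $\lambda_\alpha$ is supercompact. Let $\KK_\alpha$ be the Prikry forcing for a normal fine measure on $\power_{\lambda_\alpha}(\Theta)$, and let $\KK$ be the finite support product of these forcings. Take a generic $G\times K\subseteq\RR_\Theta\times\KK$ such that $\kappa\in C$, $G\res\kappa=G^0$, and the next point of $C$ after $\kappa$ exceeds the rank of $j^0$. By Lemma~\ref{lem:master}, $\Theta$ is regular in $V[G]$.

Let $L$ be the set of limit points of $C$ which are at least $\kappa$. For $\alpha\in L\cap\Theta$, let $\alpha^*$ be the next element of $L$. Then $C\cap(\alpha,\alpha^*)$ has order type $\omega$, so $\alpha^*<\Theta$.

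\begin{definition}
The \emph{admissible parameters} are:
\begin{enumerate}
\item the elements of $W^0$;
\item the values of the proper windows $(\gamma,\alpha,\beta)$ with $\kappa\leq\gamma<\alpha<\Theta$;
\item the sequences $K_\alpha\res\nu$ with $\alpha\in L\cap\Theta$ and $\nu<\alpha^*$.
\end{enumerate}
In this section $W$ is the class of sets which are hereditarily definable in $V[G,K]$ from $[G,K]$, elements of $V$, and finitely many admissible parameters.
\end{definition}

Replacing $(G,K)$ by an equivalent filter does not change $W^0$, and changes the parameters in (3) only in finitely many entries. A proper window for the new filter can be cut at the ordinals of a swap. Each piece then lies within a block, so it is proper for $G$ and has the same value for $G$. Thus the class of sets definable from admissible parameters depends only on $[G,K]$. As in Lemma~\ref{lem:model}, $W$ is a model of $\ZF$. It contains $W^0$, $C$, and all admissible parameters.

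\begin{lemma}\label{lem:singular}
Every cardinal in $(\kappa,\Theta)$ which is regular in $W$ belongs to $L$.
\end{lemma}
\begin{proof}
Suppose that $\nu\in(\alpha,\alpha^*)$ is regular in $V$, where $\alpha\in L$. If $\nu\geq\lambda_\alpha$, then $K_\alpha\res\nu$ shows that $\cf(\nu)=\omega$ in $W$. If $\nu<\lambda_\alpha$, then $|\nu|\leq\alpha$ in $W$. For $\alpha=\kappa$ this already holds in $W^0$. For $\alpha>\kappa$ it is witnessed by a proper window $(\gamma,\alpha,\nu)$, as in Lemma~\ref{lem:model}.
\end{proof}

\subsection{Separating the parameters}
For $\delta\in L\cap\Theta$ let
\[\sigma_\delta=\bigl(G\res\delta,\ \tup{K_\alpha\res\delta\mid\alpha\in D\cap[\kappa,\delta)}\bigr).\]
By Corollary~\ref{cor:trace}, $V[\sigma_\delta]$ is an extension of $V$ by a forcing of size at most $2^{\lambda_\delta}$, which is below the next point of $C$. These models increase with $\delta$, and they all contain $W^0$.

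Fix $\delta\in L\cap\Theta$ and finitely many admissible parameters. Choose $\delta=\alpha_0<\dots<\alpha_m$ in $L\cap\Theta$, points $\xi_l\in C\cap(\alpha_l,\alpha_l^*)$, and ordinals $\nu_l<\xi_l$, such that:
\begin{itemize}
\item the top of each of the given windows is at most $\delta$ or lies in some $[\alpha_l,\xi_l]$;
\item each of the given $K_\alpha\res\nu$ has either $\alpha<\delta$, or $\alpha=\alpha_l$ and $\nu\leq\nu_l$ for some $l$.
\end{itemize}
We may take $\xi_0$ as large as we like below $\delta^*$.

Cut the windows at the finitely many points of $C$ in the intervals $[\alpha_l,\xi_l]$. Each piece with a nonempty value either has top at most $\delta$, or is a proper window $(\gamma,\alpha_l,\beta)$ with $l\geq1$ and $\gamma\geq\xi_{l-1}$. Let $t_l$ list $C\cap(\xi_{l-1},\alpha_l)$ and the values of the pieces with top $\alpha_l$. Put
\[r_l=K_{\alpha_l}\res\nu_l,\qquad c=C\setminus\xi_m,\qquad u=(t_1,r_1,\dots,t_m,r_m,c).\]
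Then $u\in W$. The club $C$ and the given parameters all lie in $V[\sigma_\delta,r_0,u]$.

\begin{lemma}\label{lem:peel}
The objects $\sigma_\delta$, $r_0$, and $u$ are mutually generic over $V$. Every subset of $\xi_0$ in $V[\sigma_\delta,r_0,u]$ lies in $V[\sigma_\delta,r_0]$, and every subset of $\xi_0$ in $V[r_0,u]$ lies in $V[r_0]$.
\end{lemma}
\begin{proof}
Use (R1) to split $G$ at all the $\alpha_l$ and $\xi_l$. Then $\sigma_\delta,r_0,t_1,r_1,\dots,t_m,r_m,c$ come from distinct factors of a product, so they are mutually generic for the subalgebras they generate. Corollary~\ref{cor:trace}, applied to each factor, bounds the sizes of these subalgebras. Recall that the $\xi_l$ and the $\lambda_{\alpha_l}$ are inaccessible in $V$. Together with (R2) we obtain:
\begin{itemize}
\item $\sigma_\delta$ is generic for a forcing of size less than $\xi_0$;
\item $t_l$ is generic for a forcing of size less than $\lambda_{\alpha_l}$, and adds no subsets of $\xi_{l-1}$;
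\item $r_l$ is generic for a forcing of size less than $\xi_l$, and adds no bounded subsets of $\lambda_{\alpha_l}$;
\item $c$ adds no subsets of $\xi_m$.
\end{itemize}
Since $\xi_{l-1}<\lambda_{\alpha_l}<\xi_l$, Lemma~\ref{lem:small} lets us remove $c,r_m,t_m,\dots,r_1,t_1$, in this order. The same argument applies with $\sigma_\delta$ omitted.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\delta\in L\cap\Theta$, and suppose that $Z\in V[\sigma_\delta]$ has size less than $\delta^*$ there.
\begin{enumerate}
\item Every subset of $Z$ in $W$ lies in $V[\sigma_{\delta^*}]$.
\item Let $\Omega\in L$ be above $\delta$, and suppose that $\Omega=\Theta$ or that $\Omega$ is regular in $W$. Then every partial function from $Z$ to $\Omega$ in $W$ is bounded.
\end{enumerate}
In particular, $\Theta$ is regular in $W$.
\end{lemma}
\begin{proof}
Fix an enumeration of $Z$ in $V[\sigma_\delta]$, of length $\mu<\delta^*$. It codes the given subset, or function, by a subset $X$ of $\mu$, or of $\mu\times\Omega$. This $X$ is definable from $[G,K]$, $\sigma_\delta$, elements of $V$, and finitely many admissible parameters. Separate these parameters as above, with $\xi_0>\mu$. By Corollary~\ref{cor:trace}, $X\in V[\sigma_\delta,r_0,u]$.

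In case (1), Lemma~\ref{lem:peel} gives $X\in V[\sigma_\delta,r_0]\subseteq V[\sigma_{\delta^*}]$.

In case (2), $\delta^*<\Omega$, because $\delta^*$ has cofinality $\omega$ in both $W$ and $V[G]$. So it is enough to see that $\Omega$ is regular in $V[\sigma_\delta,r_0,u]$. If $\Omega$ is regular in $W$, then it is regular in $V[u]\subseteq W$, and $(\sigma_\delta,r_0)$ is generic over $V[u]$ for a forcing of size less than $\delta^*$. If $\Omega=\Theta$, then our model is contained in the extension of $V[G]$ by the sequences $K_\alpha\res\delta$ in $\sigma_\delta$ and $r_0,\dots,r_m$. This is an extension by a forcing of size less than $\Theta$.
\end{proof}

\begin{lemma}\label{lem:same}
$W_{\kappa+1}=W^0_{\kappa+1}$.
\end{lemma}
\begin{proof}
By induction on rank, it suffices to show that every $X\in W$ with $X\subseteq W^0_\kappa$ belongs to $W^0$. Let $X$ be defined from $b\in W^0$ and finitely many parameters of types (2) and (3). Separate these with $\delta=\kappa$. They, and $C\setminus\kappa$, are then computed from $(r_0,u)$ and elements of $V$. By Lemma~\ref{lem:peel}, $V[r_0,u]$ has no new bounded subsets of $\lambda$, since $V[r_0]$ has none.

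We first show that $X\in V[G^0]$. Let $b$ be supported by $s(\kappa,\beta,\gamma)$ in $V[G^0]$. For $\xi\in D\cap(\gamma,\kappa)$ and an $\RR_\xi$-name $\tau\in V_\kappa$, let $\varphi(\xi,\tau)$ say that $\xi\in C$ and $\tau^{G\res\xi}\in X$. This is a statement about the support formed by $(0,\xi,\lambda_\xi)$, $(\gamma,\kappa,\beta)$, and the given parameters of types (2) and (3).

Shapes and traces for this support split into a lower part, which concerns the ordinals up to $\kappa$, and an upper part, which concerns everything else. The upper traces of the generic are computed in $V[r_0,u]$. The possible lower traces, for all $\xi$ together, form a ground model set of size less than $\lambda$.

Let $R$ be the set of triples $(\xi,\tau,t)$, with $t$ a possible lower trace, which have the following property: for all sufficiently large upper shapes, $t$ together with the upper trace of the generic is the trace of a condition which forces $\varphi(\xi,\tau)$. Then $R\in V[r_0,u]$, and $R$ is contained in a ground model set of size less than $\lambda$. Hence $R\in V$.

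Let $\xi\in C\cap(\gamma,\kappa)$, and let $t$ be the lower trace of the generic at a sufficiently large lower shape. If $\varphi(\xi,\tau)$ holds, then $(\xi,\tau,t)\in R$. If it fails, then $(\xi,\tau,t)\notin R$ by Lemma~\ref{lem:trace}. By \eqref{eq:rank}, $X$ can therefore be computed from $R$ and $G^0$.

Now let $V'=V[G^{>\kappa},K]$. The filter $G^0$ is $V'$-generic, and $X$ is definable in $V'[G^0]$ from $[G^0]$, $b$, and elements of $V'$. For every good point $\alpha$ of $G^0$, some $s(\alpha,\beta',\gamma')$ supports $b$ over $V$. It then supports $X$ over $V'$, and by Lemma~\ref{lem:transfer} it supports $X$ over $V$. So $X$ is symmetric, and $X\in W^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
Let $\Omega$ be the least element of $L$ above $\kappa$ which is regular in $W$. It exists by Lemma~\ref{lem:bound}. It is a limit point of $L$, and $L\in W$, so $L\cap\Omega$ has order type $\Omega$. Let $\tup{\delta_\gamma\mid\gamma<\Omega}$ be the increasing enumeration of $L\cap\Omega$.

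We show by induction that $W_\gamma\subseteq V[\sigma_{\delta_\gamma}]$ for all $\gamma<\Omega$. Limit steps are trivial. Suppose that this holds at $\gamma$, and let $Z_\gamma$ be the $\gamma$th rank initial segment of $V[\sigma_{\delta_\gamma}]$. Since $\gamma\leq\delta_\gamma$ and $\delta_\gamma^*$ is inaccessible in that model, $Z_\gamma$ has size less than $\delta_\gamma^*=\delta_{\gamma+1}$ there. As $W_\gamma\subseteq Z_\gamma$, Lemma~\ref{lem:bound}(1) gives $W_{\gamma+1}\subseteq V[\sigma_{\delta_{\gamma+1}}]$.

By Lemma~\ref{lem:bound}(2) applied to $Z_\gamma$, no function in $W$ maps any $W_\gamma$, for $\gamma<\Omega$, cofinally into $\Omega$. Hence $W_\Omega\models\ZF$. By Lemma~\ref{lem:singular} and the choice of $\Omega$, this model has no regular cardinals above $\kappa$. Finally, $j^0\in W_\Omega$, and by Lemma~\ref{lem:same} its domain is $W_{\kappa+1}$. So $\kappa$ is critical in $W_\Omega$.
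\end{proof}

We have not been able to combine the two theorems. The Prikry sequences change $W_{\kappa+2}$, and we do not know whether $j^0$ extends to it. A supercompact cardinal with no regular cardinals above it would have to fall on the side of the dichotomy of \cite{DGK} where Choice cannot be restored over $L(\power(\mathrm{Ord}))$ by set forcing.

\begin{question}
Can the last regular cardinal be the critical point of an elementary embedding defined on the whole universe? Can it be supercompact?
\end{question}

\end{document}
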